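\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Mst}{\mathcal M^{\mathrm{st}}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}

\begin{document}

\title[Acyclic families and compact subspaces of $\Mst$]{An extension theorem for acyclic families. Filtrability in compact families of stable bundles over class VII surfaces}
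\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a general statement on direct images and apply it to moduli spaces. The general statement concerns a bundle $\cG$ on $Y\times X$, where $X$ is a class VII surface and $Y$ is compact. If a general flat twist of $\cG$ has no cohomology on any slice $\{y\}\times X$, then the direct images of $\cG$ on $X$ are locally free away from the curves of $X$.

The application is a short proof of Teleman's non-existence theorem for compact subspaces of the moduli space $\Mst$ of stable rank 2 bundles with determinant $\cK_X$ and $c_2=0$. We obtain a stronger result: a connected compact subspace of $\Mst$ which contains the canonical extension consists entirely of filtrable bundles. The proof uses neither determinant line bundles nor a Riemann--Roch theorem for families.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

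Let $(X,g)$ be a class VII surface with a Gauduchon metric, and suppose $b_2(X)>0$. Write $\Mst$ for the moduli space of $g$-stable rank 2 bundles on $X$ with determinant $\cK_X$ and $c_2=0$. Such a bundle is \emph{filtrable} if it has a coherent subsheaf of rank 1. Since $h^1(\cK_X)=1$, there is a non-split extension
$$0\to\cK_X\to\cA\to\cO_X\to0\ ,$$
whose middle term is unique up to isomorphism. This is the \emph{canonical extension}. When it is stable, it gives a filtrable point $a\in\Mst$.

Teleman's approach to the existence of curves on $X$ \cite{Te1}, \cite{Te2} leads to the following question: which compact subspaces of $\Mst$ can pass through $a$? The main theorem of \cite{Te4} (Theorem 3.7 there) says that $a$ cannot be an isolated filtrable point of an irreducible compact subspace of positive dimension of the regular locus $\Mst_{\rm reg}$. Its proof has four parts:
\begin{enumerate}
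\item a variation formula for the determinant line bundle, deduced from Bismut's Grothendieck--Riemann--Roch theorem in Bott--Chern cohomology \cite{Bi};
\item the description of the torsion of a first direct image given in \cite{Te3};
\item a case analysis which produces meromorphic functions on a desingularization of the subspace;
\item an induction on the dimension, which starts from the case of curves treated in \cite{Te1}.
\end{enumerate}

We give a proof which needs none of these. In particular the variation formula is bypassed, not reproved. The idea is as follows. Let $Y\subset\Mst$ be irreducible and compact, and let $x\in X$ be a point lying on no curve. The bundles $\Hom(\cE_y(x),\cE_y)\simeq\cE_y^{\oplus2}$, for $y\in Y$, form a bundle $\cG$ on $Y\times X$, and $\cG$ has a tautological section along $Y\times\{x\}$, namely the identity. Because $\chi(\cE_y)=0$, a general flat twist of $\cG$ has no cohomology. We show that this forces the identity section to extend to a neighborhood of $Y\times\{x\}$. Hence a single coherent sheaf on $X$, the direct image of $\cG$, maps non-trivially to every $\cE_y$. A sheaf of minimal rank with this property embeds in every $\cE_y$, and its rank decides filtrability for all $y$ at once. We conclude that, if $a\in Y$, then \emph{every} point of $Y$ is filtrable. No regularity assumption is needed.

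Several ingredients are due to Teleman. Viewing a family on $X$ parameterized by $Y$ as a family on $Y$ parameterized by $X$ is the basic idea of \cite{Te1}. The comparison of the two Leray spectral sequences of $Y\times X$, and the use of twists of very negative degree, appear in \cite[Lemma 3.6]{Te4}. Lemma \ref{acyclic} below is essentially a case of \cite[Lemma 3.1]{Te4}, and we include its short proof. Rigidifying a family with the fiber at a base point is a familiar device in gauge theory. The new steps are the extension theorem (Theorem \ref{ext}), its application to the identity section, and the minimal rank argument.

For blown-up primary Hopf surfaces, Toma \cite{To} showed that $\Mst$ has no compact component. A proof of the global spherical shell conjecture has recently been announced in \cite{Op} (see also \cite{Li}). We do not use these results.

\section{An extension theorem for acyclic families}

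\subsection{Flat line bundles and generic vanishing}\label{prelim}

For a product $Y\times X$ we denote the projections by $p:Y\times X\to Y$ and $q:Y\times X\to X$. For a bundle $\cG$ on $Y\times X$ we write $\cG_y$ and $\cG^x$ for its restrictions to $\{y\}\times X$ and $Y\times\{x\}$. A sheaf is \emph{acyclic} if all its cohomology spaces, including $H^0$, vanish.

Besides Serre duality, the Riemann--Roch theorem on $X$ and Remmert's proper mapping theorem, we use the following standard facts.

\begin{enumerate}[(F1)]
\item \emph{Grauert's theorems} \cite[Ch.~III]{BS}. Let $M$ and $B$ be reduced complex spaces with $M$ compact, and let $\cG$ be a vector bundle on $B\times M$. The direct images of $\cG$ on $B$ are coherent, and the sets $\{b\mid h^k(\cG_b)>0\}$ are analytic. If $h^k(\cG_b)$ is constant, the $k$-th direct image is locally free with fibers $H^k(\cG_b)$.

\item On a smooth surface the dual of a coherent sheaf is locally free. A torsion free sheaf embeds in its bidual, and the quotient has discrete support \cite[Ch.~V]{K}.

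\item A class VII surface $X$ has $\chi(\cO_X)=0$, $\cK_X^2=-b_2(X)$, and algebraic dimension $a(X)\le1$. If $a(X)=0$, it contains only finitely many irreducible curves. If $a(X)=1$, it has an elliptic fibration \cite[IV.8, VI.5]{BHPV}.

\item There is an isomorphism $\C^*\to\Pic^0(X)$, given by a holomorphic family of flat line bundles $\cL_t$, such that $\deg_g(\cL_t)=C\log|t|$ with $C>0$ \cite[section 2.1]{Te1}. Each $\cL_t$ has a Hermitian metric whose mean curvature $i\Lambda_gF$ equals $C'\log|t|$, where $C'>0$ is a constant independent of $t$ \cite[section 2.1]{LT}.

\item A Hermitian holomorphic bundle on $X$ with negative definite mean curvature has no non-zero holomorphic section \cite[Theorem III.1.9]{K}.
\end{enumerate}

A minimal elliptic surface has $\cK_X^2=0$. So by (F3), a minimal class VII surface with $b_2>0$ has $a(X)=0$.

We say that a property holds \emph{for general $t$} if it holds for all $t\in\C^*$ outside a countable set. A proper analytic subset of $\C^*$ is countable. Countably many properties which hold for general $t$ hold simultaneously for general $t$.

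\begin{lm}\label{GV}
Let $\cF$ be a coherent sheaf on $X$.
\begin{enumerate}[(i)]
\item If $\cF$ is locally free, then $H^0(\cF\otimes\cL_t)=0$ for general $t$.
\item In all cases, $H^2(\cF\otimes\cL_t)=0$ for general $t$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Fix a Hermitian metric on $\cF$. By (F4), the mean curvature of $\cF\otimes\cL_t$ is negative definite for small $|t|$. By (F5), the analytic set $\{t\mid h^0(\cF\otimes\cL_t)>0\}$ is then a proper subset of $\C^*$.

(ii) The kernel of $\cF\to\cF^{\vee\vee}$ has support of dimension $\le1$, and the cokernel has finite support. Hence $H^2(\cF\otimes\cL_t)=H^2(\cF^{\vee\vee}\otimes\cL_t)$. This space is dual to $H^0(\cF^\vee\otimes\cK_X\otimes\cL_{1/t})$, so (i) applies.
\end{proof}

\begin{lm}\label{free}
Let $\cF$ be a coherent sheaf on $X$ such that $\cF\otimes\cL_t$ is acyclic for general $t$. Then $\cF$ is locally free near every point $x$ which lies on no curve of $X$.
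\end{lm}

\begin{proof}
Let $\cT$ be the torsion subsheaf of $\cF$. Put $\cF':=\cF/\cT$ and $\cB:=\cF^{\vee\vee}$. By Lemma \ref{GV} we can choose $t$ such that $\cF\otimes\cL_t$ is acyclic and $H^0(\cB\otimes\cL_t)=0$.

Since $H^2(\cT\otimes\cL_t)=0$, we have $H^1(\cF'\otimes\cL_t)=0$. The exact sequence
$$0=H^0(\cB\otimes\cL_t)\to H^0((\cB/\cF')\otimes\cL_t)\to H^1(\cF'\otimes\cL_t)=0$$
shows that the finitely supported sheaf $\cB/\cF'$ is zero. So $\cF'$ is locally free.

If $x$ belonged to the support of $\cT$, it would be an isolated point of this support. Then $\cT\otimes\cL_t\subset\cF\otimes\cL_t$ would have a non-zero section, which is impossible. Thus $\cF=\cF'$ near $x$.
\end{proof}

\subsection{Extending sections from a slice}

\begin{thry}\label{ext}
Let $Y$ be a reduced compact complex space and $\cG$ a vector bundle on $Y\times X$. Suppose that, for general $t$, all the bundles $\cG_y\otimes\cL_t$ $(y\in Y)$ are acyclic. Let $x\in X$ be a point lying on no curve. Then the sheaves $\cR^k:=R^kq_*(\cG)$ are locally free near $x$, and every section of $\cG^x$ extends to a section of $\cG$ over $Y\times V$ for some neighborhood $V$ of $x$.
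\end{thry}

\begin{proof}
\emph{Step 1. Local freeness.} For general $t$, all direct images of $\cG\otimes q^*\cL_t$ under $p$ vanish by (F1). So $\cG\otimes q^*\cL_t$ is acyclic on $Y\times X$. The Leray spectral sequence of $q$,
$$E_2^{jk}=H^j(X,\cR^k\otimes\cL_t)\Longrightarrow H^{j+k}(Y\times X,\cG\otimes q^*\cL_t)=0\ ,$$
has only the columns $j=0,1$ for general $t$, by Lemma \ref{GV} (ii). It therefore degenerates, and every $\cR^k\otimes\cL_t$ is acyclic. By Lemma \ref{free}, every $\cR^k$ is locally free near $x$.

\smallskip
\emph{Step 2. Extension.} This is the usual base change argument. Let $(u,v)$ be coordinates centered at $x$, and let $R^k$ be the stalk of $\cR^k$ at $x$. It is a free $\C\{u,v\}$-module. Over the coordinate neighborhood we have exact sequences
$$0\to\cG\xrightarrow{\,u\,}\cG\to\cG/u\cG\to0\ ,\qquad 0\to\cG/u\cG\xrightarrow{\,v\,}\cG/u\cG\to\cG^x\to0\ .$$
Since $u$ acts injectively on every $R^k$, the first sequence shows that the stalk of $R^kq_*(\cG/u\cG)$ at $x$ is $R^k/uR^k$. The second then gives an exact sequence
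$$R^0/uR^0\to H^0(Y,\cG^x)\to R^1/uR^1\xrightarrow{\,v\,}R^1/uR^1\ .$$
The last map is injective, so the restriction map $R^0\to H^0(Y,\cG^x)$ is surjective.
\end{proof}

\section{Compact families in $\Mst$}

Throughout this section $Y\subset\Mst$ is a compact complex subspace with its reduced structure, and $\cE_y$ is a bundle representing $y\in Y$. The complex structure of $\Mst$ is defined by local families of bundles (see \cite[Ch.~4]{LT}). So $Y$ is covered by open sets $U$ for which there is a bundle $\cE_U$ on $U\times X$ with $(\cE_U)_y\simeq\cE_y$ for all $y\in U$. Applying (F1) to these bundles, we see that the set
$$Y(\cF):=\{y\in Y\mid\Hom(\cF,\cE_y)\ne0\}=\{y\in Y\mid h^0(\cF^\vee\otimes\cE_y)>0\}$$
is analytic for every coherent sheaf $\cF$ on $X$. Note that $Y(\cF)=Y(\cF^{\vee\vee})$.

Every rank 2 bundle $\cE$ with $\det\cE=\cK_X$ and $c_2(\cE)=0$ has the Chern classes of $\cO_X\oplus\cK_X$, and satisfies $\cE^\vee\otimes\cK_X\simeq\cE$. Hence, for all $t\in\C^*$ and all line bundles $\cN$,
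\begin{equation}\label{num}
\chi(\cE\otimes\cL_t)=2\chi(\cO_X)=0\ ,\qquad h^2(\cE\otimes\cN)=h^0(\cE\otimes\cN^\vee)\ .
\end{equation}

\subsection{A bundle with a tautological section}

\begin{lm}\label{acyclic}
For general $t$, all the bundles $\cE_y\otimes\cL_t$ $(y\in Y)$ are acyclic.
\end{lm}

\begin{proof}
The set $\{(y,t)\mid h^0(\cE_y\otimes\cL_t)>0\}$ is analytic in $Y\times\C^*$. Since $Y$ is compact, its projection $\Sigma\subset\C^*$ is analytic. If $t\in\Sigma$, then $\cL_{1/t}$ embeds in some $\cE_y$, and stability gives $-C\log|t|<\frac12\deg_g(\cK_X)$. So $\Sigma\ne\C^*$, and $\Sigma$ is countable. If neither $t$ nor $1/t$ belongs to $\Sigma$, then (\ref{num}) shows that all the $\cE_y\otimes\cL_t$ are acyclic.
\end{proof}

The bundles $\cE_U$ need not glue to a bundle on $Y\times X$. The following substitute always exists.

\begin{lm}\label{G}
For every $x\in X$ there is a vector bundle $\cG$ on $Y\times X$ such that $\cG_y\simeq\cE_y^{\oplus2}$ for all $y\in Y$, and such that $\cG^x$ has a nowhere vanishing section.
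\end{lm}

\begin{proof}
On $U\times X$ put $\cG_U:=\sHom(p^*(\cE_U^x),\cE_U)$. Then $(\cG_U)_y\simeq\cE_y^{\oplus2}$, and $\cG_U^x=\sHom(\cE_U^x,\cE_U^x)$ has the identity section.

Stable bundles are simple. So by (F1), the sheaf $p_*\sHom(\cE_U,\cE_{U'})$ is a line bundle on $U\cap U'$, and its local generators are isomorphisms $\phi:\cE_U\to\cE_{U'}$. Such a $\phi$ induces the isomorphism
$$\cG_U\to\cG_{U'}\ ,\qquad\psi\mapsto\phi\circ\psi\circ p^*(\phi^x)^{-1}\ ,$$
which preserves the identity section. Two generators differ by a nowhere vanishing function of $y$, and this function cancels in the formula. The induced isomorphisms are therefore independent of all choices, so they satisfy the cocycle condition and glue the $\cG_U$.
\end{proof}

\subsection{The non-existence theorem}

\begin{thry}\label{common}
Suppose that $a(X)=0$ and that $Y$ is irreducible. Then there is a vector bundle $\cS$ on $X$ which embeds as a subsheaf in every $\cE_y$, and which is either a line bundle or a non-filtrable bundle of rank 2. In the first case all points of $Y$ are filtrable. In the second case none is.
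\end{thry}

\begin{proof}
\emph{Step 1. There is a coherent sheaf $\cF$ with $Y(\cF)=Y$.} By (F3) we can choose a point $x\in X$ lying on no curve. Let $\cG$ be the bundle given by Lemma \ref{G}, and put $\cF:=q_*(\cG)$. By Lemma \ref{acyclic} and Theorem \ref{ext}, the nowhere vanishing section of $\cG^x$ extends to a germ $\sigma$ of $\cF$ at $x$. For any $y\in Y$, restriction to $\{y\}\times X$ defines a morphism $\cF\to\cG_y\simeq\cE_y^{\oplus2}$, and the image of $\sigma$ does not vanish at $x$. So $\Hom(\cF,\cE_y)\ne0$.

\smallskip
\emph{Step 2. Minimizing the rank.} Let $\cS$ be a coherent sheaf of minimal rank with $Y(\cS)=Y$. Replacing $\cS$ by its bidual, we may suppose that it is locally free. Suppose that $\cS$ has a coherent subsheaf $\cS'$ with $0<\rk\cS'<\rk\cS$. A non-zero morphism $\cS\to\cE_y$ is either non-zero on $\cS'$ or factors through $\cS/\cS'$, so
$$Y=Y(\cS')\cup Y(\cS/\cS')\ .$$
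Both sets are analytic and $Y$ is irreducible, so one of them equals $Y$. This contradicts minimality. Thus every non-zero coherent subsheaf of $\cS$ has rank $\rk\cS$.

The kernel of a non-zero morphism $\cS\to\cE_y$ has smaller rank than $\cS$, so it is zero. Hence $\cS$ embeds in every $\cE_y$, and $\rk\cS\in\{1,2\}$. If $\rk\cS=1$, every $\cE_y$ is filtrable. If $\rk\cS=2$, then $\cS$ is non-filtrable. In this case so is every $\cE_y$, because a rank 1 subsheaf of $\cE_y$ would meet $\cS$ in a subsheaf of rank 1.
\end{proof}

The last sentence of the next theorem contains \cite[Theorem 3.7]{Te4}.

\begin{thry}\label{main}
Let $(X,g)$ be a class VII surface with $b_2(X)>0$, endowed with a Gauduchon metric for which $\cA$ is stable. Then every connected compact complex subspace $Y\subset\Mst$ containing $a$ consists of filtrable bundles. In particular, if $Y$ is irreducible and $\dim Y\ge1$, there is no open neighborhood $Y_a$ of $a$ in $Y$ such that all points of $Y_a\setminus\{a\}$ are non-filtrable.
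\end{thry}

\begin{proof}
Suppose that $a(X)=0$, which is always the case when $X$ is minimal. By Theorem \ref{common}, the filtrable locus of $Y$ and its complement are both unions of irreducible components of $Y$. So both are closed. The filtrable locus contains $a$ and $Y$ is connected, so the filtrable locus is $Y$.

If $a(X)=1$, every point of $\Mst$ is filtrable by Proposition \ref{ell} in the Appendix.

For the last statement, it suffices to note that $Y_a\setminus\{a\}$ is non-empty.
\end{proof}

\begin{re}
In \cite[section 3.3]{Te4} the non-existence theorem is combined with the description of $\Mst$ from \cite{Te2} to show that a minimal class VII surface with $b_2=2$ contains a cycle of curves. Theorem \ref{main} can be substituted there without any other change. So that argument, too, is independent of \cite{Bi} and \cite{Te3}.
\end{re}

\section{Appendix: surfaces of algebraic dimension 1}

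This appendix is needed only if one allows non-minimal surfaces in Theorem \ref{main}.

\begin{pr}\label{ell}
Let $X$ be a class VII surface with $a(X)=1$. Then every rank 2 bundle $\cE$ on $X$ with $\det\cE=\cK_X$ and $c_2(\cE)=0$ is filtrable.
\end{pr}

\begin{proof}
Let $f:X\to B$ be the elliptic fibration and $\cH$ an ample line bundle on the curve $B$. By Lemma \ref{GV} (i) there is $s\in\C^*$ such that $H^0(f^*\cH^{\otimes n}\otimes\cL_s)=0$ for all $n$. Then $f_*\cL_s=0$, so $\cL_s$ is non-trivial on some smooth fiber $F$. The holomorphic group morphism $\C^*\to\Pic^0(F)$, $t\mapsto\cL_t|_F$, is therefore non-trivial, hence surjective.

By adjunction, $\cE|_F$ has degree $\cK_X\cdot F=0$. Fix a point $z\in F$. The bundle $\cE|_F(z)$ has degree 2, so it has two linearly independent sections, and their wedge product vanishes at some point $z'$. Hence $H^0(\cE|_F(z-z'))\ne0$. Choose $t$ with $\cL_t|_F\simeq\cO_F(z-z')$, and consider the exact sequence
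$$0\to\cE\otimes\cL_t(-F)\to\cE\otimes\cL_t\to(\cE\otimes\cL_t)|_F\to0\ .$$
The last two terms have $\chi=0$, so the first has $\chi=0$ as well.

Suppose that $\cE$ is non-filtrable. Then $h^0(\cE\otimes\cN)=0$ for every line bundle $\cN$, and $h^2(\cE\otimes\cN)=0$ by (\ref{num}). So the first two terms are acyclic. But the third has a non-zero section, which is a contradiction.
\end{proof}

\end{document}
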